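\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mem}{\mathrel{\epsilon}}

\title{The Indexed Final Coalgebra Theorem via a Single Coequaliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Van den Berg and De Marchi proved that a small-based indexed
endofunctor on a category with finite limits and stable finite colimits
has an indexed final coalgebra, provided that it sends pullbacks to weak
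pullbacks. We give a short proof, which forms one coequaliser and uses no
bisimulations. It needs neither the hypothesis on weak pullbacks nor the
stability of colimits. We then derive the existence of M-types for small
maps, of a final coalgebra for the powerclass functor, and of a model of
$\mathbf{CZF}_0+\mathbf{AFA}$.
\end{abstract}

\section{Introduction}

\begin{quote}
{\it We prove that every set-based functor on the category of classes has
a final coalgebra.}
\begin{flushright}-- Aczel and Mendler, 1989\end{flushright}
\end{quote}

Aczel's universe of non-well-founded sets is a final coalgebra for the
powerclass functor \cite{aczel}. In order to construct it within the
algebraic set theory of Joyal and Moerdijk \cite{jm}, van den Berg and
De Marchi \cite{bd} proved a final coalgebra theorem for indexed functors.
Their main hypothesis is that the functor is \emph{small-based}: there is
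one internal family of coalgebras from which every coalgebra can be
recovered as a canonical colimit.

Their proof, like Aczel's, has two rounds. In the first, the colimit of the
given family is shown to be weakly final. In the second, the construction
is repeated in an indexed category of spans to produce a weakly terminal
bisimulation, and the quotient by this bisimulation is shown to be final.
The second round accounts for most of the indexed category theory in the
proof, and it requires the functor to send pullbacks to weak pullbacks.

We show that the second round can be omitted, because the first colimit is
already final. The reason fits in a few lines. Let $T$ be the colimit of
the coalgebras $E_u$ in the family, over all morphisms between them, with
coprojections $q_u$. Since a coalgebra $A$ is the colimit of the morphisms
$m\colon E_u\to A$, there is a unique $t_A\colon A\to T$ with $t_Am=q_u$
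for all such $m$. Taking $A=T$ and $m=q_u$ gives $t_T=\id$. Any coalgebra
morphism $h\colon A\to T$ therefore satisfies $hm=t_Thm=q_u$, and so it
equals $t_A$.

For ordinary categories this reasoning is classical. It says that the
colimit of a dense full subcategory is a terminal object, and its last
step is the dual of Mac Lane's lemma on cones over the identity functor
\cite[Section~X.1]{maclane}; compare also \cite[Tag~06GF]{kerodon}.
Colimits of coalgebras of bounded size are familiar too, for instance from
the constructions of the rational fixed point \cite{amv06} and of initial
algebras \cite{wm}. Our contribution is to notice that this principle
proves the theorem of \cite{bd}, and to carry it out with nothing more
than finite limits and one coequaliser.

We know of no earlier proof of the indexed theorem other than the original
one. For sets, classes and categories resembling them there are several
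final coalgebra theorems without a hypothesis on weak pullbacks
\cite{am,barr,amv04,amv05}, but they draw on resources that are absent
here. For example, the short proof of Ad\'amek, Milius and Velebil
\cite{amv04}, based on ideas of Gumm and Schr\"oder, splits an epimorphism
and forms the pushout of all congruences on a coalgebra. The recent
type-theoretic version of the Aczel--Mendler theorem by Gylterud, Stenholm
and Veltri \cite{gsv} assumes propositional resizing. Van den Berg and
De Marchi expected that their own hypothesis on weak pullbacks could be
removed at the price of exactness assumptions on the category
\cite[Section~3.1]{bd}. It turns out that no such assumptions are needed.

Section~\ref{sec:cocones} recalls the definitions and draws two immediate
consequences from them. The theorem is proved in Section~\ref{sec:main}.
The rest of Section~\ref{sec:final} applies it to categories with small
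maps, and Section~\ref{sec:afa} obtains the model of set theory. These
applications follow the lines of \cite{bd}; we include their proofs so
that nothing here depends on a result of that paper.

\section{Canonical cocones for indexed functors}
\label{sec:cocones}

Let $\C$ be a category with finite limits. An \emph{indexed endofunctor}
$F$ on $\C$ consists of functors $F^J\colon\C/J\to\C/J$ which commute with
the pullback functors up to coherent natural isomorphism
\cite[Chapter~B1]{elephant}. As is customary, we suppress these
isomorphisms.

We refer to objects and arrows of $\C/J$ as being \emph{at stage $J$}. If
$X$ is an object or arrow at stage $U$ and $u\colon J\to U$, we write
$X_u$ for its reindexing $u^*X$. Objects and arrows of $\C=\C/1$ keep
their names at every stage, and we write $F$ for every $F^J$. In this
notation, indexedness reads $(FX)_u=F(X_u)$.

For an object $X$ at stage $J$, let $|X|$ be its domain in $\C$. The
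functor $|-|$ is left adjoint to reindexing along $J\to1$. So, for $B$ in
$\C$, arrows $X\to B$ at stage $J$ correspond bijectively to arrows
$|X|\to B$ in $\C$, which we call their \emph{transposes}.

A \emph{coalgebra at stage $J$} is an arrow $\alpha\colon A\to FA$ at that
stage, and a \emph{morphism} $(A,\alpha)\to(B,\beta)$ is an arrow $h$ with
$\beta h=F(h)\alpha$. Both notions are preserved by reindexing. When no
stage is mentioned, it is $1$. An \emph{indexed final coalgebra} is a
coalgebra which is final at every stage. As observed in \cite{bd}, only
one stage needs to be checked.

\begin{lemma}\label{lem:indexed}
A final coalgebra $(T,\tau)$ at stage $1$ is an indexed final coalgebra.
\end{lemma}

\begin{proof}
Let $(X,\xi)$ be a coalgebra at stage $J$, and let $\eta\colon X\to|X|$ be
the unit of the adjunction. Define $\alpha\colon|X|\to F|X|$ in $\C$ by
$\alpha\eta=F(\eta)\xi$. Every arrow $X\to T$ at stage $J$ is $h\eta$ for
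a unique $h\colon|X|\to T$, and
\[
\tau h=F(h)\alpha\iff\tau h\eta=F(h)\alpha\eta
\iff\tau h\eta=F(h\eta)\xi .
\]
Exactly one $h$ satisfies the first equation, so there is exactly one
morphism $(X,\xi)\to(T,\tau)$ at stage $J$.
\end{proof}

We now recall from \cite{bd} what it means for $F$ to be small-based. Fix
a coalgebra $(E,\gamma)$ at stage $U$, thought of as a family of
coalgebras $E_u$.

\begin{definition}
The coalgebra $(E,\gamma)$ is \emph{exponentiable} if, for each coalgebra
$(A,\alpha)$ at any stage $I$, there is a generic triple
\[
u\colon J\to U,\qquad i\colon J\to I,\qquad
m\colon(E_u,\gamma_u)\to(A_i,\alpha_i).
\]
Here \emph{generic} means that every triple of this form is its reindexing
along a unique arrow. The stage of the generic triple is written $A^E$.
\end{definition}

Suppose that $(E,\gamma)$ is exponentiable and that $(A,\alpha)$ is a
coalgebra at stage $1$. A \emph{probe} of $A$ at stage $J$ is a pair
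$(u,m)$, with $u\colon J\to U$ and $m\colon E_u\to A$ a coalgebra
morphism. There is a generic probe $(s,\ev)$ at stage $K_0=A^E$, and the
pullback $K_1=E^E\times_UA^E$ carries the generic composable pair of
coalgebra morphisms
\[
E_v\xrightarrow{\ \phi\ }E_u\xrightarrow{\ m\ }A .
\]
Let $d_0,d_1\colon K_1\to K_0$ classify the probes $(u,m)$ and
$(v,m\phi)$. These are the codomain and domain maps of an internal
category, on which $E_s$ is an internal diagram with action $\phi$. A
\emph{cocone} on this diagram, with vertex an object $B$ of $\C$, is an
arrow $c\colon E_s\to B$ at stage $K_0$ such that
\begin{equation}\label{eq:cocone}
(d_0^*c)\,\phi=d_1^*c .
\end{equation}
The arrow $\ev$ is a cocone with vertex $A$, called the \emph{canonical}
one.

\begin{definition}\label{def:sb}
The functor $F$ is \emph{small-based} if there is an exponentiable
$(E,\gamma)$ for which the canonical cocone of every coalgebra
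$(A,\alpha)$ at stage $1$ is a colimit in $\C$. That is, every cocone
$c\colon E_s\to B$ equals $h\,\ev$ for a unique arrow $h\colon A\to B$
of $\C$.
\end{definition}

This is the condition on the canonical cocone that is written
$\operatorname{colim}UL^{(A,\alpha)}\cong A$ in \cite[Section~3.1]{bd}.
We use it only through the next lemma. Call an arrow $g\colon E\to B$ at
stage $U$, with $B$ in $\C$, \emph{invariant} if $g_u\phi=g_v$ for every
coalgebra morphism $\phi\colon E_v\to E_u$ at every stage.

\begin{lemma}\label{lem:probes}
Let $(E,\gamma)$ be as in Definition~\ref{def:sb}, and let $(A,\alpha)$ be
a coalgebra.
\begin{enumerate}
\item[(a)] If $h,h'\colon A\to B$ satisfy $hm=h'm$ for all probes $(u,m)$,
then $h=h'$.
\item[(b)] If $g\colon E\to B$ is invariant, there is an arrow
$h\colon A\to B$ with $hm=g_u$ for all probes $(u,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $h$ and $h'$ are factorisations of the same cocone
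$h\,\ev=h'\,\ev$. In (b), the arrow $c=g_s$ is a cocone, because
\eqref{eq:cocone} reads $g_u\phi=g_v$. So $h\,\ev=g_s$ for some $h$.
Reindexing along the arrow that classifies $(u,m)$ gives $hm=g_u$.
\end{proof}

\section{Existence of final coalgebras}
\label{sec:final}

We first prove the general theorem. We then recall the axioms for small
maps, and check that the powerclass functor and the polynomial functors
of small maps are small-based.

\subsection{The indexed theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\C$ have finite limits and coequalisers. Every small-based indexed
endofunctor $F$ on $\C$ has an indexed final coalgebra.
\end{theorem}

\begin{proof}
Let $(E,\gamma)$ be as in Definition~\ref{def:sb}.

\emph{Construction.} Take the generic morphism $\phi\colon E_v\to E_u$, at
stage $E^E$. With $p_v\colon|E_v|\to|E|$ and $p_u\colon|E_u|\to|E|$ the
pullback projections, let $|E|\to T$ be the coequaliser in $\C$ of
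\[
p_v,\ p_u|\phi|\ \colon\ |E_v|\rightrightarrows|E| ,
\]
and let $q\colon E\to T$ be the corresponding arrow at stage $U$. Since
$\phi$ is generic, an arrow $g\colon E\to B$ is invariant exactly when its
transpose coequalises this pair. Hence $q$ is invariant, and every
invariant arrow is $kq$ for a unique arrow $k$ of $\C$.

The arrow $F(q)\gamma\colon E\to FT$ is invariant, since
\[
F(q_u)\gamma_u\phi=F(q_u)F(\phi)\gamma_v=F(q_v)\gamma_v .
\]
So there is $\tau\colon T\to FT$ with $\tau q=F(q)\gamma$. We show that
$(T,\tau)$ is final at stage $1$, which suffices by
Lemma~\ref{lem:indexed}.

\emph{Existence.} For every coalgebra $(A,\alpha)$,
Lemma~\ref{lem:probes}(b) gives an arrow $t_A\colon A\to T$ such that
\begin{equation}\label{eq:t}
t_A\,m=q_u\qquad\text{for all probes $(u,m)$ of $A$.}
\end{equation}
It is a coalgebra morphism by Lemma~\ref{lem:probes}(a), because
\[
\tau t_Am=\tau q_u=F(q_u)\gamma_u=F(t_A)F(m)\gamma_u=F(t_A)\alpha m .
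\]

\emph{Uniqueness.} The pair $(\id_U,q)$ is a probe of $T$. Thus $t_Tq=q$
by \eqref{eq:t}, and so $t_T=\id_T$ by the universal property of $q$. Now
let $h\colon A\to T$ be a coalgebra morphism. If $(u,m)$ is a probe of
$A$, then $(u,hm)$ is a probe of $T$, and two uses of \eqref{eq:t} give
\[
hm=t_Thm=q_u=t_Am .
\]
Hence $h=t_A$, by Lemma~\ref{lem:probes}(a).
\end{proof}

\begin{remark}
The theorem of \cite[Section~3.1]{bd} is the special case in which $\C$
has all finite colimits, these are stable under pullback, and $F^1$ sends
pullbacks to weak pullbacks. Our $T$ is the weakly terminal coalgebra with
which that proof begins, so the quotient map constructed in the remainder
of it is an isomorphism. This is why we need no category of spans, no
generating object for that category, and no lemmas on inserters. The
internal Kan extensions used there to obtain weak finality are replaced
by Lemma~\ref{lem:probes}(b).
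\end{remark}

\subsection{Classes of small maps}

For the rest of the paper, $\C$ is a Heyting pretopos with a parametrised
natural number object $\NN$. Such a category has coequalisers, and each of
its epimorphisms is the coequaliser of its kernel pair. A statement holds
\emph{locally} if it holds after reindexing along some epimorphism. As in
\cite{bd}, we fix a class of arrows, called \emph{small}, subject to the
following axioms.

\begin{description}
\item[(S1)] Identities and composites of small maps are small.
\item[(S2)] Pullbacks of small maps are small.
\item[(S3)] All diagonals $A\to A\times A$ are small.
\item[(S4)] If $ge$ is small and $e$ is epic, then $g$ is small.
\item[(S5)] The copairing $X+Y\to J$ of two small maps is small.
\item[(P1)] For each $A$ there is an object $\Ps A$ such that arrows
$J\to\Ps A$ correspond, naturally in $J$, to subobjects
$R\subseteq J\times A$ with $R\to J$ small.
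\item[(I)] The map $\NN\to1$ is small.
\item[(R)] There is a small map $S\to W$ of which every small map is
locally a pullback.
\end{description}

An object $X$ at stage $J$ is \emph{small} if $|X|\to J$ is small. For $A$
at stage $J$, put
\[
\Ps^JA=\{(j,z)\in J\times\Ps|A|\ :\
\text{every $a\in z$ lies over $j$}\}.
\]
Its elements over $j\colon I\to J$ are the small subobjects of $A_j$, so
the construction commutes with reindexing. Images of small objects are
small by (S4), and direct image makes $\Ps$ an indexed endofunctor. The
following facts are standard (see \cite{aw}).

\begin{lemma}\label{lem:small}
At every stage $J$:
\begin{enumerate}
\item[(a)] if $X$ and $Y$ are small, so is any pullback $X\times_AY$;
\item[(b)] empty subobjects, singletons, unions of two small subobjects,
and unions of small families of small subobjects are small;
\item[(c)] if $X$ is small, the exponential $A^X$ exists for every $A$.
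\end{enumerate}
\end{lemma}

\begin{proof}
(a) The product $X\times_JY$ is small by (S1) and (S2), and the inclusion
of $X\times_AY$ in it is a pullback of a diagonal.

(b) The empty object is the pullback of the two injections $1\to1+1$, so
(a) applies. Singletons are small by (S1). A binary union is an image of
the sum, which is small by (S5). The union of a small family is an image
of the total object of the family, which is small by (S1).

(c) The graph of an arrow with domain $X$ is isomorphic to $X$, hence
small, and the same holds after reindexing. Therefore
$\{r\in\Ps(X\times A):\forall x\,\exists!a\ (x,a)\in r\}$ has the
universal property of $A^X$.
\end{proof}

\subsection{The powerclass functor and polynomial functors}

Let $F$ be an indexed endofunctor which preserves monomorphisms at every
stage. A \emph{subcoalgebra} of $(A,\alpha)$, at any stage, is then a
subobject $X\subseteq A$ which $\alpha$ maps into $FX\subseteq FA$.

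\begin{proposition}\label{prop:criterion}
Let $F$ preserve monomorphisms at every stage. Suppose that, for every
coalgebra $(A,\alpha)$, each element $J\to A$ lies in a small subcoalgebra
at stage $J$. Then $F$ is small-based.
\end{proposition}

\begin{proof}
Regard the map in (R) as an object $S$ at stage $W$. Put $U=|(FS)^S|$, let
$E$ be the reindexing of $S$ to $U$, and let $\gamma\colon E\to FE$ be
given by evaluation. An arrow $J\to U$ is thus an arrow $w\colon J\to W$
together with a coalgebra structure on $S_w$. By (R), every small
coalgebra is locally isomorphic to some $(E_u,\gamma_u)$.

To see that $(E,\gamma)$ is exponentiable, take $(A,\alpha)$ at stage $I$.
Lemma~\ref{lem:small}(c), applied at stage $U\times I$, gives a generic
arrow $m\colon E_u\to A_i$ between the carriers. Its restriction to the
subobject defined by
$\forall x\in E_u\ \big(\alpha_im(x)=F(m)\gamma_u(x)\big)$ is a generic
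coalgebra morphism.

Now let $(A,\alpha)$ be at stage $1$ and let $c\colon E_s\to B$ be a
cocone. Write $c_m$ for the reindexing of $c$ along the arrow classifying
a probe $(u,m)$. Then \eqref{eq:cocone} gives $c_m\phi=c_{m\phi}$ for all
coalgebra morphisms $\phi\colon E_v\to E_u$. An element of $|E_s|$ is a
probe $(u,m)$ together with an element $x$ of $E_u$, and the transposes of
$\ev$ and $c$ send it to $m(x)$ and $c_m(x)$.

The transpose of $\ev$ is epic, because every element of $A$ lies in a
small subcoalgebra, which is locally the image of a probe. It is therefore
the coequaliser of its kernel pair, and it remains to prove that, at any
stage,
\[
m_0(x_0)=m_1(x_1)\quad\text{implies}\quad c_{m_0}(x_0)=c_{m_1}(x_1)
\]
for probes $(u_i,m_i)$ and elements $x_i$ of $E_{u_i}$.

The union $X$ of the images of $m_0$ and $m_1$ is small. It is a
subcoalgebra, since $\alpha m_i=F(m_i)\gamma_{u_i}$ factors through $FX$
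for $i=0,1$. Equations can be checked locally, so we may assume that $X$
is the image of a monic probe $n\colon E_u\to A$. Write $m_i=n\phi_i$.
Then
\[
F(n)\gamma_u\phi_i=\alpha m_i=F(n)F(\phi_i)\gamma_{u_i},
\]
and $F(n)$ is monic, so each $\phi_i$ is a coalgebra morphism. As $n$ is
monic, $\phi_0(x_0)=\phi_1(x_1)$. Hence
$c_{m_0}(x_0)=c_n\phi_0(x_0)=c_n\phi_1(x_1)=c_{m_1}(x_1)$.
\end{proof}

By Lemma~\ref{lem:small}(c), a small map $f\colon D\to C$ determines an
indexed polynomial functor $P_f(X)=\sum_{c\in C}X^{D_c}$. Its indexed
final coalgebra is called the \emph{indexed M-type} of $f$.

\begin{theorem}\label{thm:ps}
The functor $\Ps$ has an indexed final coalgebra, and so does $P_f$ for
every small map $f$.
\end{theorem}

\begin{proof}
Both functors preserve monomorphisms. Given a coalgebra $(A,\alpha)$,
define $\sigma\colon A\to\Ps A$ as follows. For $\Ps$, put
$\sigma=\alpha$. For $P_f$, let $\sigma(a)$ be the image of $t$, where
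$\alpha(a)=(c,\,t\colon D_c\to A)$. In either case, $X\subseteq A$ is a
subcoalgebra exactly when $\sigma(a)\subseteq X$ for all $a\in X$.

Using Lemma~\ref{lem:small}(b), define $r\colon A\times\NN\to\Ps A$ by
recursion:
\[
r(a,0)=\{a\},\qquad r(a,n+1)=\bigcup_{b\in r(a,n)}\sigma(b).
\]
Then $\bigcup_{n\in\NN}r(a,n)$ is a subcoalgebra containing $a$, and it is
small by (I) and Lemma~\ref{lem:small}(b). Now apply
Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The same proof, with $\sigma(a)$ consisting of the three entries of the
triple in $\alpha(a)$, applies to the following variant of a functor from
\cite{am}:
\[
FX=2\times\{(x,y,z)\in X^3: x=y\ \lor\ y=z\ \lor\ x=z\}.
\]
This case is not covered by the theorem of \cite{bd}, even for sets, with
the small maps those having countable fibres. Indeed, the only triple in
$2\times2$ with projections $(0,0,1)$ and $(0,1,1)$ has three distinct
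entries. So $F$ does not send the pullback of $2\to1\leftarrow2$ to a weak
pullback.
\end{example}

\section{The model of AFA}
\label{sec:afa}

The intuitionistic theory $\mathbf{CZF}_0$ \cite{ar,bd} has a membership
relation $\mem$ and a constant $\omega$. Its axioms are Extensionality,
Emptyset, Pairing, Union, binary Intersection, Replacement and Infinity.
The last says that $\omega$ contains $\emptyset$, is closed under
$x\mapsto x\cup\{x\}$, and satisfies induction for all formulas.

A \emph{graph} is a pair of sets $(n,e)$ with $e\subseteq n\times n$. A
\emph{colouring} of it is a function $k$ with domain $n$ such that
\[
k(x)=\{k(y):\langle x,y\rangle\mem e\}\qquad\text{for all }x\mem n .
\]
The axiom $\mathbf{AFA}$ asserts that each graph has exactly one
colouring. The verification below is the usual one, and its first half
goes back to Rieger \cite{rieger}.

\begin{theorem}
Let $\C$ be a Heyting pretopos with a parametrised natural number object
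and a class of small maps. Then $\C$ contains a model of
$\mathbf{CZF}_0+\mathbf{AFA}$.
\end{theorem}

\begin{proof}
Let $(V,\nu)$ be the indexed final $\Ps$-coalgebra of
Theorem~\ref{thm:ps}, and interpret $x\mem y$ as $x\in\nu(y)$. The
structure map of a final coalgebra is invertible (Lambek's lemma). Hence,
at every stage, each small subobject of $V$ is $\nu(y)$ for exactly one
$y$, which we call its \emph{name}.

Uniqueness of names gives Extensionality. Emptyset, Pairing and Union
follow from Lemma~\ref{lem:small}(b), and Intersection from
Lemma~\ref{lem:small}(a). If $\forall x\mem a\,\exists!y\,\varphi$ holds
at some stage, then $\varphi$ defines an arrow $\nu(a)\to V$ there. Its
image is small, and the name of the image witnesses Replacement. For
Infinity, define $\NN\to V$ by recursion from $\emptyset$ and
$x\mapsto x\cup\{x\}$. Its image is small by (I), and we let $\omega$ be
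the name of this image. The closure conditions hold by construction, and
induction over $\omega$ follows from induction over $\NN$.

For $\mathbf{AFA}$, let $(n,e)$ be a graph in $V$ at stage $J$, and put
$X=\nu(n)$. For $x\in X$, the subobject
\[
\xi(x)=\{y\in X:\langle x,y\rangle\mem e\}
\]
is the pullback of $\nu(e)\subseteq V$ along
$\langle x,-\rangle\colon X\to V$, so it is small by
Lemma~\ref{lem:small}(a). This defines a coalgebra $\xi\colon X\to\Ps X$
at stage $J$.

Functions in the model with domain $n$ correspond bijectively to arrows
$k\colon X\to V$. A function defines such an arrow by unique choice, and
it is recovered as the name of the small subobject
$\{\langle x,k(x)\rangle:x\in X\}$. Under this correspondence, the
colouring equation becomes $\nu k=\Ps(k)\xi$. By indexed finality, this
equation has exactly one solution at stage $J$, and exactly one after any
further reindexing. So $\mathbf{AFA}$ holds in $V$.
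\end{proof}

Since final coalgebras are unique up to isomorphism, $V$ is the model
studied in \cite{bd}. The arguments given there for stronger set theories,
under further axioms on the small maps, apply to it unchanged.

\begin{thebibliography}{99}

\bibitem{aczel} P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture Notes
14, Stanford, 1988.

\bibitem{am} P.~Aczel and N.~Mendler. A final coalgebra theorem. In
\emph{Category Theory and Computer Science}, Lecture Notes in Comput. Sci.
389, pages 357--365. Springer, 1989.

\bibitem{ar} P.~Aczel and M.~Rathjen. Notes on constructive set theory.
Report 40, Institut Mittag-Leffler, 2000/2001.

\bibitem{amv04} J.~Ad\'amek, S.~Milius and J.~Velebil. On coalgebra based
on classes. \emph{Theoret. Comput. Sci.} 316:3--23, 2004.

\bibitem{amv05} J.~Ad\'amek, S.~Milius and J.~Velebil. A general final
coalgebra theorem. \emph{Math. Structures Comput. Sci.} 15:409--432, 2005.

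\bibitem{amv06} J.~Ad\'amek, S.~Milius and J.~Velebil. Iterative algebras
at work. \emph{Math. Structures Comput. Sci.} 16:1085--1131, 2006.

\bibitem{aw} S.~Awodey and M.~A.~Warren. Predicative algebraic set theory.
\emph{Theory Appl. Categ.} 15(1):1--39, 2005.

\bibitem{barr} M.~Barr. Terminal coalgebras in well-founded set theory.
\emph{Theoret. Comput. Sci.} 114:299--315, 1993.

\bibitem{bd} B.~van den Berg and F.~De Marchi. Models of non-well-founded
sets via an indexed final coalgebra theorem. \emph{J. Symbolic Logic}
72(3):767--791, 2007. Our references are to the 2005 preprint,
arXiv:math/0508531.

\bibitem{gsv} H.~R.~Gylterud, E.~Stenholm and N.~Veltri. Terminal
coalgebras and non-wellfounded sets in homotopy type theory. \emph{Log.
Methods Comput. Sci.} 22(2), paper 35, 2026. arXiv:2001.06696.

\bibitem{elephant} P.~T.~Johnstone. \emph{Sketches of an Elephant: A Topos
Theory Compendium}, volume~1. Oxford University Press, 2002.

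\bibitem{jm} A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}.
Cambridge University Press, 1995.

\bibitem{kerodon} J.~Lurie. \emph{Kerodon}. \texttt{https://kerodon.net}.

\bibitem{maclane} S.~Mac Lane. \emph{Categories for the Working
Mathematician}, second edition. Springer, 1998.

\bibitem{rieger} L.~Rieger. A contribution to G\"odel's axiomatic set
theory, I. \emph{Czechoslovak Math. J.} 7:323--357, 1957.

\bibitem{wm} T.~Wi{\ss}mann and S.~Milius. Initial algebras unchained: a
novel initial algebra construction formalized in Agda. In \emph{Proc. LICS
2024}. arXiv:2405.09504.

\end{thebibliography}

\end{document}
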